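# Exact minimax rates for federated nonparametric regression at every privacy level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chakraborty and Vuursteen found the minimax rates of federated private regression up to logarithmic factors, for one-shot protocols with bounded $\varepsilon_j$ and small $\delta_j$. We determine these rates up to constants, for all sample sizes, all budgets $(\varepsilon_j,\delta_j)$ and arbitrary interaction, on a wider range of Besov balls and losses. The dependence on $\delta_j$ has three polynomial regimes. We also show that two rounds suffice to attain the exact $L_2$ rate without knowing the smoothness, and that in general one round does not.

## 1. Setting and results

Server $j\in[m]$ holds $n_j$ records, and $N=\sum_j n_j$. The records $(X,Y)$ are i.i.d., with
$$Y=f(X)+\xi,\qquad X\sim U[0,1],\qquad \xi\sim N(0,1)\text{ independent of }X.$$
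The function $f$ lies in the ball $\mathcal B$ of radius $R$ in $B^\alpha_{p,q}[0,1]$, where $1\le p,q\le\infty$ and $\nu:=\alpha-1/p>0$.

A *protocol* has a public random seed $T_0$ and an independent private seed for each server. At step $t=1,2,\dots$, a server determined by $T_{<t}$ publishes a message $T_t$. The message is a measurable function of $T_{<t}$ and of that server's data and seed. All spaces are standard Borel. The estimator is a function of the transcript $T=(T_t)_{t\ge0}$.

The protocol is *private* if, whenever two full data sets $z,z'$ differ in one record of server $j$,
$$\mathbb P(T\in B\mid z)\le e^{\varepsilon_j}\,\mathbb P(T\in B\mid z')+\delta_j\quad\text{for all }B.$$
It is *one-shot* if each server sends one message, depending only on its own data and seed.

### Previous results

Cai, Chakraborty and Vuursteen [1] treat one-shot protocols with $p\ge2$, $\nu>1/2$ and bounded $\varepsilon_j$. Let $D\ge 1$ solve $D^{2\gamma+2}=\sum_j(n_j^2\varepsilon_j^2\wedge n_jD)$. Up to constants, their bounds are as follows.

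| Squared risk | Lower bound | Upper bound | Condition for the lower bound |
|---|---|---|---|
| $L_2$ ($\gamma=\alpha$) | $D^{-2\alpha}$ | $D^{-2\alpha}\log N\,\log(2/\min_j\delta_j)$ | $\delta_j\lesssim(\sqrt{n_j}\,\varepsilon_j^2/D)^{1+c}$ |
| Pointwise ($\gamma=\nu$) | $D^{-2\nu}$ | $D^{-2\nu}\log N$ | $\sum_jn_j\delta_j\to0$ |

Cai and Li [3] extend the $L_2$ lower bound to fully interactive protocols under zero-concentrated privacy, and match it up to logarithms. That notion covers pure privacy, but not general $(\varepsilon,\delta)$-privacy.

For density estimation with identical servers, [2] gives a one-shot, purely private, adaptive estimator that loses a logarithm. Sharp rates for certain density classes are known in the local and central models [4, 5, 6]. The $e^\varepsilon$ scaling for large $\varepsilon$ is known for discrete distributions in the local model [7].

### New results

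Put $\kappa_j=(e^{\varepsilon_j}-1)\wedge(e^{\varepsilon_j}-1)^2$. For $\gamma>0$, let $D_\gamma$ be the maximum of $1$ and the unique positive solution of
$$D^{2\gamma+2}=\sum_{j=1}^m\min\Big\{n_jD,\ \ n_j^2\kappa_j+\delta_jn_jD\sqrt{1\vee\big(\tfrac{n_j}{D}\wedge D^{2\gamma}\big)}\Big\}.\tag{1}$$
If all budgets vanish, put $D_\gamma=1$.

**Theorem 1.** Let $1\le r<p(\alpha+1)$; this always allows $r=2$. For all $m$, all $n_j$, all $\varepsilon_j\in[0,\infty)$, all $\delta_j\in[0,1]$ and all $x_0\in[0,1]$,
$$\inf\sup_{f\in\mathcal B}\mathbb E\|\hat f-f\|_r^r\asymp D_\alpha^{-r\alpha},\qquad \inf\sup_{f\in\mathcal B}\mathbb E|\hat f(x_0)-f(x_0)|^2\asymp D_\nu^{-2\nu}.$$
The infima may be taken over all private protocols or over one-shot private protocols. The constants depend only on $\mathcal B$ and $r$.

The ratio of the right side of (1) to the left side decreases at least as fast as $1/D$. Changing the right side by a constant factor therefore does not change the rate. This has two consequences.

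*The logarithms in [1] are unnecessary.* Let $D$ be the value of $D_\gamma$ when all $\delta_j=0$. The $\delta_j$ do not affect the rate if $\sum_j n_j\delta_j\lesssim D^{\gamma+1}$, or if $\delta_j\lesssim\kappa_j\min\{n_j/D,\sqrt{n_j/D}\}$ for all $j$. These conditions include those of [1]. Hence the lower bounds of [1] are attained up to constants, even under pure privacy.

*Larger $\delta$ gives new rates.* For identical servers, with $N=mn$,
$$D_\gamma\asymp1\vee\min\Big\{N^{\frac1{2\gamma+1}},\ \max\Big[(Nn\kappa)^{\frac1{2\gamma+2}},\ (N\delta)^{\frac1{2\gamma+1}},\ (N\sqrt n\,\delta)^{\frac1{2\gamma+3/2}}\wedge(N\delta)^{\frac1{\gamma+1}}\Big]\Big\}.$$
The three $\delta$-terms govern small, intermediate and large servers respectively.

**Theorem 2.** Fix $\bar\alpha,M>0$. For all sample sizes and budgets there is a private two-round protocol, not depending on $(\alpha,p,q,R)$, such that for all $p\ge2$, $1/p<\alpha<\bar\alpha$, $q$ and $R$,
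$$\sup_{f\in\mathcal B,\ \|f\|_\infty\le M}\mathbb E\|\hat f-f\|_2^2\le C\,D_\alpha^{-2\alpha}.$$
Here $C$ depends only on $\mathcal B$, $\bar\alpha$ and $M$.

**Proposition 3.** Let $n_j=\varepsilon_j=1$ and $\delta_j=0$ for all $j$, and fix $1/p<\alpha_0<\alpha_1<\bar\alpha$. For large $N$ and every one-shot private protocol, there is $\alpha\in[\alpha_0,\alpha_1]$ for which the risk in Theorem 2 is at least $c(N/\log N)^{-\alpha/(\alpha+1)}$.

For density estimation, [2] states that a logarithmic cost of $L_2$ adaptation is unavoidable, including when $m=1$. Proposition 3 confirms this phenomenon for one-shot local regression. Theorem 2 shows that the regression analogue fails when two rounds are allowed. It also fails when $m=1$, since one server can run both rounds itself. The reason is that a pilot stage lets the resolution on which the budget is spent depend on $f$. We do not use the results of [2], and we make no formal claim about density estimation.

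The main new tools are a sharp Hellinger bound for all $(\varepsilon,\delta)$ (Lemmas 4 and 5) and mechanisms that match it (Proposition 7). We do not treat $r\ge p(\alpha+1)$.

## 2. Preliminaries

### The rate function

Define
$$v_j(\lambda,A)=\lambda\min\Big\{1,\ \lambda\kappa_j+\delta_j\sqrt{1\vee(\lambda\wedge A)}\Big\},\qquad V(D,A)=\sum_jv_j(n_j/D,A).$$
Equation (1) says that $V(D,D^{2\gamma})=D^{2\gamma}$. For $t\ge1$,
$$t^{-2}v_j(\lambda,A)\le v_j(\lambda/t,A)\le t^{-1}v_j(\lambda,A),\qquad v_j(\lambda,A)\le v_j(\lambda,tA)\le\sqrt t\,v_j(\lambda,A).\tag{2}$$

If $V\equiv0$, put $\mathcal A\equiv0$. Otherwise $V(D,A)/A$ decreases strictly from $\infty$ to $0$ as $A$ increases. Let $\mathcal A(D)$ be the point where it equals $1$. By (2), for $0<c\le1\le t$,
$$V(D,A)\ge cA\ \Longrightarrow\ \mathcal A(D)\ge c^2A,\qquad\quad t^{-4}\mathcal A(D)\le\mathcal A(tD)\le t^{-1}\mathcal A(D).\tag{3}$$
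Thus (1) is the equation $\mathcal A(D)=D^{2\gamma}$, and its solution is unique. Moreover $V(D,D^{2\gamma})\le D^{2\gamma}$ for all $D\ge D_\gamma$.

### Wavelets

Fix a Cohen–Daubechies–Vial system $\phi_{lk},\psi_{lk}$, with $l\ge l_0\ge1$ and $0\le k<2^l$, that characterizes Besov smoothness up to some $\bar\alpha>\alpha$. For $u\in\mathbb R^{2^l}$ write $|u|_r=(2^{-l}\sum_k|u_k|^r)^{1/r}$. We use the following standard facts [16, Ch. 4].

For each $L\ge l_0$, the $\phi_{Lk}$ together with the $\psi_{lk}$, $l\ge L$, form an orthonormal basis. At level $l$ the supports have length $O(2^{-l})$ and bounded overlap. For $\chi\in\{\phi,\psi\}$,
$$\sum_k|\chi_{lk}|\le C2^{l/2},\qquad\|\chi_{lk}\|_1\le C2^{-l/2},\qquad\Big\|\sum_ku_k2^{-l/2}\chi_{lk}\Big\|_r\le C|u|_r.\tag{4}$$
Let $\beta_{lk}(g)=2^{l/2}\langle g,\psi_{lk}\rangle$. The Besov norm of $g$ is equivalent to $\|g\|_p+\|(2^{l\alpha}|\beta_l(g)|_p)_l\|_{\ell_q}$.

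### Reduction to signs

We use only the sign of $Y$, as in locally private Gaussian mean estimation [13]. Let $F=2\Phi-1$, where $\Phi$ is the standard normal distribution function, and let
$$g(x)=\mathbb E[\operatorname{sign}Y\mid X=x]=F(f(x)).$$
For $\alpha>0$, composition with a smooth function vanishing at $0$ maps bounded sets of $B^\alpha_{p,q}(\mathbb R)\cap L_\infty$ to bounded sets [15, Thm 2.87]. Since $\nu>0$, Besov balls are bounded in $L_\infty$. Extending $f$ to $\mathbb R$ and writing $\beta_l=\beta_l(g)$, we obtain, uniformly over $\mathcal B$,
$$|\beta_l|_p\le C2^{-l\alpha},\qquad|\beta_l|_\infty\le C2^{-l\nu}.\tag{5}$$
Suppose $\|f\|_\infty\le M$. Given an estimator $\hat g$, clip it to $[-F(M),F(M)]$ and apply $F^{-1}$. The result satisfies
$$|\hat f|\le M,\qquad|\hat f-f|\le C_M|\hat g-g|\quad\text{pointwise.}\tag{6}$$

## 3. Lower bounds

Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $\mathrm{TV}\le H$. Fix $f$, and fix $\varphi:[0,1]\to[-1,1]$ vanishing outside a set of measure at most $1/D$.

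### One server

Let $T$ be any $(\varepsilon,\delta)$-private output of $n$ records, and let $Q_u$ be its law under $f+u\varphi$. Put
$$\lambda=n/D,\qquad\eta=e^\varepsilon-1,\qquad\kappa=\eta\wedge\eta^2,\qquad s=\sqrt{1\vee\lambda}.$$
At any fixed $u$, the score of the data is $S=\sum_iS_i$ with $S_i=\varphi(X_i)\xi_i$. Let $G=\mathbb E[S\mid T]$. Let $G'$ be $G$ clipped to $[-\lambda\eta,\lambda\eta]$, and let $G''=G-G'$.

**Lemma 4.** With an absolute constant $C$,
$$\mathbb EG'^2\le\lambda^2\kappa,\qquad\mathbb E|G''|\le\lambda\delta,\qquad\mathbb EG^2\le C\min\{\lambda,\ \lambda^2\kappa+\lambda\delta s\}.$$

The first two bounds refine the score attack [8]. The third applies a group-privacy argument, in the spirit of [9], to an exponential tilt.

*Proof.* Jensen's inequality gives $\mathbb E|G|\le\lambda$ and $\mathbb EG^2\le\lambda$.

Let $B$ be an event determined by $T$, and suppose the records are independent with arbitrary laws. Let $h(z)$ be the probability of $B$ when record $i$ is set to $z$. Privacy gives
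$$\sup h-\inf h\le\eta\inf h+\delta\le\eta\,\mathbb P(B)+\delta.\tag{7}$$
Since $\mathbb ES_i=0$ and $\mathbb E|S_i|\le1/D$, summing over $i$ gives
$$|\mathbb E[G1_B]|\le\tfrac\lambda2\big(\eta\,\mathbb P(B)+\delta\big).$$
Taking $B=\{G>\lambda\eta\}$ and $B=\{G<-\lambda\eta\}$ yields $\mathbb E|G''|\le\lambda\delta$. Also $\mathbb EG'^2\le\lambda\eta\min(\lambda\eta,\lambda)=\lambda^2\kappa$.

For the last bound we may assume $\lambda\kappa\le1$. Then $\lambda\eta/s\le1$, because this ratio is at most $\sqrt{\lambda\kappa}$ if $\eta\le1$ and at most $\lambda\kappa$ otherwise.

Let $w=\mathbb Ee^{S_i/s}$. Then $1\le w\le1+1/(Ds^2)$, so $w^n\le e$. Tilting the law of one record by $e^{S_i/s}/w$ changes it in total variation by
$$\tau\le\mathbb E|e^{S_i/s}-1|\le\frac{\mathbb Ee^{|\xi|}-1}{Ds}\le\frac2{Ds}.$$
Tilt the records one at a time, applying (7) at each step. The fully tilted probability of $B$ is at most
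$$(1+\tau\eta)^n\big(\mathbb P(B)+n\tau\delta\big)\le e^2\big(\mathbb P(B)+2\lambda\delta/s\big).$$
Conditional Jensen therefore gives
$$\mathbb E[e^{G/s}1_B]\le\mathbb E[e^{S/s}1_B]\le e^3\big(\mathbb P(B)+2\lambda\delta/s\big).$$
For $B=\{G>4s\}$, the term $e^3\mathbb P(B)$ is at most half of the left side. Since $x^2\le e^x$ for $x\ge0$, it follows that
$$\mathbb E[G^2;\,G>4s]\le4e^3\lambda\delta s.$$
The same holds for $-G$. On $\{|G|\le4s\}$ we have $G^2\le2G'^2+8s|G''|$. Adding the three contributions proves the lemma. ∎

**Lemma 5.** If $\theta=cA^{-1/2}$ with $0<c\le1$, then $H^2(Q_0,Q_\theta)\le Cc\,v(\lambda,A)/A$. Here $v$ is formed from $(\varepsilon,\delta)$ and $C$ is absolute.

*Proof.* Let $\Lambda_u$ be the likelihood ratio of the data against $u=0$. Define $q_u(T)=\mathbb E_0[\Lambda_u\mid T]$ using a regular conditional law. By Fubini's theorem and Bayes' formula, $u\mapsto q_u$ is almost surely positive and absolutely continuous, with derivative $G_uq_u$.

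Fix the transcript. Let $K=\max\sqrt{q_u}$ and $\Delta=K-\min\sqrt{q_u}$, with extrema over $[0,\theta]$. Then
$$\Delta K\le\max q_u-\min q_u\le K\int_0^\theta|G_u'|\sqrt{q_u}\,du+\int_0^\theta|G_u''|q_u\,du.$$
Multiply by $\Delta/K\le1$, then use $xy\le(x^2+y^2)/2$ and Cauchy–Schwarz:
$$\Delta^2\le\theta\int_0^\theta G_u'^2q_u\,du+2\int_0^\theta|G_u''|q_u\,du.$$
The same argument applies with $(G,0)$ in place of $(G',G'')$. Integrate both versions against $Q_0$ and apply Lemma 4:
$$H^2(Q_0,Q_\theta)\le C\min\big\{\theta^2\lambda,\ \ \theta^2\lambda^2\kappa+\lambda\delta\min(\theta^2s,\theta)\big\}.$$
Finally, $\theta^2\le c/A$ and $\min(\theta^2s,\theta)\le(c/A)\sqrt{1\vee(\lambda\wedge A)}$. ∎

### Arbitrary interaction

Fix a protocol. For $J\subseteq[m]$, let $Q^J$ be the law of the transcript when the servers in $J$ sample under $f+\theta\varphi$ and the others sample under $f$. The next inequality is due to Jayram [10] and was used for distributed estimation in [11]. We include a proof for our class of protocols.

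**Lemma 6.** $H^2(Q^\emptyset,Q^{[m]})\le4\sum_jH^2(Q^\emptyset,Q^{\{j\}})$.

*Proof.* The servers' pairs (data, seed) are conditionally independent given $T_{\le t}$. This follows by induction: given the past, each new message is a function of just one pair. Martingale convergence extends the independence to conditioning on $T$.

The likelihood ratio of the data is a product over servers. Hence $dQ^J/dQ^\emptyset=\prod_{j\in J}\ell_j$, where $\ell_j=dQ^{\{j\}}/dQ^\emptyset$. In $L_2(Q^\emptyset)$ put $u_J=\prod_{j\in J}\sqrt{\ell_j}-1$. For disjoint $I$ and $J$, expanding the squares gives $\|u_I-u_J\|=\|u_{I\cup J}\|$.

Add empty servers so that $m$ is a power of two. Given a partition into an even number $b$ of blocks $J_1,\dots,J_b$, we have
$$\sum_{i<i'}\|u_{J_i}-u_{J_{i'}}\|^2\le b\sum_i\|u_{J_i}\|^2.$$
A uniform perfect matching of the blocks contains each pair with probability $1/(b-1)$. So the blocks can be merged in pairs while multiplying $\sum_i\|u_{J_i}\|^2$ by at most $b/(b-1)$. Start from singletons and iterate. The total factor is at most $\prod_{i\ge1}(1-2^{-i})^{-1}<4$. ∎

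### Proof of the lower bounds in Theorem 1

Let $D=\lceil D_\gamma\rceil$, $A=D^{2\gamma}$ and $\theta=cD^{-\gamma}$. After averaging over the other servers' data, the transcript is an $(\varepsilon_j,\delta_j)$-private output of server $j$. Lemmas 5 and 6 give
$$H^2(Q^\emptyset,Q^{[m]})\le Cc\,V(D,A)/A\le Cc\le\tfrac14$$
for a small constant $c$. This holds for every $f$ and every admissible $\varphi$.

We use Le Cam's inequality. For any seminorm, and with $H$ the Hellinger distance between the two transcript laws,
$$\mathbb E_f\|\hat f-f\|^r+\mathbb E_{f'}\|\hat f-f'\|^r\ge2^{-r}\|f-f'\|^r(1-H).\tag{8}$$
Let $\varphi_0:\mathbb R\to[0,1]$ be smooth and supported in $(0,1)$, with $\varphi_0(1/2)=1$.

*Pointwise risk.* Take $\gamma=\nu$, and compare $0$ with $\theta\varphi_0(D(x-x_0)+1/2)$. The latter has Besov norm $O(\theta D^\nu)=O(c)$, so it lies in $\mathcal B$ for small $c$. By (8), the risk is $\gtrsim\theta^2$.

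*Global risk.* Take $\gamma=\alpha$ and
$$f_\sigma(x)=\theta\sum_{k=0}^{D-1}\sigma_k\varphi_0(Dx-k),\qquad\sigma\in\{0,1\}^D.$$
These have Besov norm $O(\theta D^\alpha)=O(c)$. Apply (8) in $L_r[k/D,(k+1)/D]$ to each pair differing only in $\sigma_k$. Average over $\sigma$ and sum over $k$, as in Assouad's lemma. The risk is $\gtrsim D\cdot\theta^r/D=\theta^r$. ∎

## 4. Optimal mechanisms

**Proposition 7.** Let $(h_b)$ be finitely many known functions with $\sum_b|h_b|\le1$ and $0<\pi_b:=\int|h_b|\le1/D$. Let $t_b=\int h_bg$, and suppose $1\le A\le\mathcal A(D)$. There is a one-shot private protocol whose errors $\Delta_b=D(\hat t_b-t_b)$ satisfy
$$\mathbb E\Delta=0,\qquad\operatorname{Cov}(\Delta)\preceq\frac CA\,I,\qquad\mathbb E|\Delta_b|^d\le C_dA^{-d/2}\quad(d\ge2).$$
Here $C$ is absolute and $C_d$ depends only on $d$.

*Proof.* Independently assign each record to cell $b$ with probability $|h_b(X)|$, and give it the sign of $Yh_b(X)$. With the remaining probability, discard it. Cell $b$ then has the known probability $\pi_b$, and a record's signed contribution to it has mean $t_b$. It suffices to ensure privacy with respect to these signed assignments.

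**Step 1: aggregation.** Each participating server will provide an estimate, with scaled error $\Delta^j$, and a weight $\omega_j>0$ such that
$$\mathbb E\Delta^j=0,\qquad\operatorname{Cov}(\Delta^j)\preceq C\omega_j^{-1}I,\qquad\mathbb E|\omega_j\Delta_b^j|^d\le C_d(\omega_j+\omega_j^{d/2}).\tag{9}$$
The weights may be random, but they are independent of the data, and (9) holds conditionally on them.

Average the estimates with weights $\omega_j/\Omega$, where $\Omega=\sum_j\omega_j$. Rosenthal's inequality states that, for independent centered variables,
$$\mathbb E\Big|\sum_i W_i\Big|^d\le C_d\Big[\Big(\sum_i\mathbb EW_i^2\Big)^{d/2}+\sum_i\mathbb E|W_i|^d\Big].$$
Conditionally on the weights, the average is therefore unbiased, has covariance $\preceq C\Omega^{-1}I$, and has $d$-th moments at most $C_d(\Omega^{-d/2}+\Omega^{1-d})$. Since $A\ge1$, it remains to achieve (9) together with
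$$\mathbb E(A/\Omega)^d\le C_d\quad\text{for all }d\ge1.\tag{10}$$
In the next two steps we drop the index $j$ and write $\lambda=n/D$.

**Step 2: the mechanism $\mathrm{Lap}(x,\mu)$.** Keep each record with probability $x\in(0,1]$. For each cell release $U_b$, its signed count plus independent Laplace noise of scale $2/\mu$.

The counts have $\ell_1$-sensitivity $2$, so this is $(\mu,0)$-private. It is also $(0,x(1\wedge\mu))$-private. Indeed, the changed record is kept with probability $x$, and in that case the output laws differ in total variation by at most $1-e^{-\mu}$.

Estimate $t_b$ by $U_b/(nx)$. With $y=\lambda x$, the scaled error is $(U_b-\mathbb EU_b)/y$. Each record affects at most one cell, so $\operatorname{Cov}(U)\preceq(y+8\mu^{-2})I$. Rosenthal's inequality gives
$$\mathbb E|U_b-\mathbb EU_b|^d\le C_d(y+y^{d/2}+\mu^{-d}).$$
Hence (9) holds with $\omega=y\wedge y^2\mu^2$.

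**Step 3: a sparse mechanism for $\lambda\le1$ and $\varepsilon\ge4$.** This extends the asymmetric unary encoding of [12] to many records. Put $z=12e^{-\varepsilon}\le1/2$. Independently for each cell, toss a fair coin and define $U_b$ as follows.

- On heads, $U_b$ is the sign of a uniformly chosen record in the cell, or $0$ if the cell is empty.
- On tails, $U_b$ is $+1$, $-1$ or $0$ with probabilities $z/2$, $z/2$ and $1-z$.

Every output of a cell has probability at least $z/4$. Adding a record to the cell multiplies the probability of $0$ by at least $(1-z)/(2-z)\ge1/3$, and that of either sign by at least $1/2$. So an addition multiplies each probability by a factor in $[1/3,4/z]$. A replacement is a deletion followed by an addition, and multiplies probabilities by at most $12/z=e^\varepsilon$. The mechanism is therefore $(\varepsilon,0)$-private.

We have $\mathbb EU_b=n\zeta_bt_b$, where
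$$\zeta_b=\frac{1-(1-\pi_b)^n}{2n\pi_b}\in[\tfrac14,\tfrac12]$$
is known. Estimate $t_b$ by $U_b/(n\zeta_b)$. Note that $\mathbb E|U_b|^d\le\lambda+z$.

Given the signed assignments, the $U_b$ are independent. Deleting a record from cell $b$ changes the conditional mean of $\sum_{b'}c_{b'}U_{b'}$ by at most $|c_b|$. The law of total variance and the Efron–Stein inequality give
$$\operatorname{Var}\Big(\sum_bc_bU_b\Big)\le(\lambda+z)\sum_bc_b^2+n\sum_b\pi_bc_b^2\le(2\lambda+z)\sum_bc_b^2.$$
Take $\omega=\lambda\wedge(\lambda^2/z)$. Then $(\omega/\lambda)^d(\lambda+z)\le2\omega$ for $d\ge2$, and (9) follows.

**Step 4: choosing the mechanisms.** Since $V(D,A)\ge A$, at least one of the following holds:
$$\text{(a)}\ \ \sum_j(\lambda_j\wedge\lambda_j^2\kappa_j)\ge\frac A2,\qquad\text{(b)}\ \ \sum_j\lambda_j\min\Big\{1,\delta_j\sqrt{1\vee(\lambda_j\wedge A)}\Big\}\ge\frac A2.$$

In case (a), use the sparse mechanism where it applies. Other servers with $\varepsilon_j>0$ use $\mathrm{Lap}(1,\varepsilon_j)$. In every case $\omega_j\gtrsim\lambda_j\wedge\lambda_j^2\kappa_j$. Hence $\Omega\gtrsim A$, which gives (10).

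In case (b), each server with $\delta_j>0$ randomizes its privacy level. Put
$$B_j=\lambda_j\wedge A,\qquad\mu_j=\sqrt{B_j}/\lambda_j,\qquad\rho_j=1\wedge\frac{\delta_j}{1\wedge\mu_j}.$$
If $\lambda_j\le1$, then $\rho_jB_j=\delta_j\lambda_j$. Otherwise $\rho_jB_j=B_j\wedge\delta_j\lambda_j\sqrt{B_j}$. In both cases $\rho_jB_j$ is the minimum of $A$ and the $j$-th summand of (b). Therefore $\sum_j\rho_jB_j\ge A/2$.

Server $j$ draws $W_j\sim\mathrm{Exp}(1)$, publishes
$$x_j=1\wedge\Big(\frac{\rho_j}{2W_j}\Big)^2,$$
and runs $\mathrm{Lap}(x_j,\mu_j)$. We have $\mathbb Ex_j\le\int_0^1\rho_j/(2\sqrt x)\,dx=\rho_j$. The total variation between neighboring outputs is thus at most $\rho_j(1\wedge\mu_j)\le\delta_j$, so the message is $(0,\delta_j)$-private. Its weight satisfies $\omega_j\ge x_j^2B_j$.

To prove (10), fix $t\ge1$. Let $I_j=1\{W_j\le t\rho_j\}$ and $u_j=B_j/A\le1$. Then
$$\Omega\ge\frac{A}{16t^4}\sum_ju_jI_j.$$
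With $y=t\rho_j\le t$,
$$\mathbb Ee^{-tI_j}=1-(1-e^{-y})(1-e^{-t})\le e^{-y/4}.$$
Indeed, the middle expression is at most $1-y/4$ if $y\le1$, and at most $2e^{-y}$ if $y\ge1$.

Jensen's inequality gives $\mathbb Ee^{-tu_jI_j}\le e^{-tu_j\rho_j/4}$. By independence, $\mathbb E\exp(-t\sum_ju_jI_j)\le e^{-t/8}$. Markov's inequality now yields
$$\mathbb P(A/\Omega\ge256t^4)\le\mathbb P\Big(\sum_ju_jI_j\le\tfrac1{16}\Big)\le e^{-t/16}.$$
This proves (10). ∎

## 5. Proof of the upper bounds in Theorem 1

Let $L=\lfloor\log_2D_\gamma\rfloor$. If $L<l_0$, the estimator $0$ suffices. Otherwise put $D=2^L$, $a=D^{-\gamma}$ and $A=a^{-2}$, so that $1\le A\le\mathcal A(D)$. By (6), it is enough to estimate $g$.

Consider the functions $\phi_{Lk}$, and the functions $\psi_{lk}$ with $L\le l\le L':=\lceil L\alpha/\nu\rceil$. For each such function $\chi$, of level $l=L+i$, take
$$h_b=c\,(1+i)^{-2}2^{-l/2}\chi.$$
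By (4), Proposition 7 applies when $c$ is a small constant. It gives an estimate of $2^{l/2}\langle g,\chi\rangle$ whose error has $L_d(\mathbb P)$-norm at most
$$C_d\,a\,2^i(1+i)^2.\tag{11}$$

**Pointwise risk ($\gamma=\nu$).** Use only the estimated coefficients of the $\phi_{Lk}$. By (4) and (11), the stochastic error at $x_0$ has $L_2(\mathbb P)$-norm $O(a)$. By (5), the bias is at most $C\sum_{l\ge L}2^{-l\nu}=O(a)$.

**Global risk ($\gamma=\alpha$).** We add the wavelet terms, with level-dependent thresholds in the spirit of [14]. Put $p'=p\wedge r$. Then $r<p'(\alpha+1)$ and $|\beta_l|_{p'}\le C2^{-l\alpha}$. Choose $\zeta>0$ with $(1+2\zeta)(r-p')<p'\alpha$.

At level $l=L+i$, let $\tau_i=a2^{(1+2\zeta)i}$. Replace each estimate $\tilde\beta$ by $\hat\beta=\tilde\beta\,1\{|\tilde\beta|>2\tau_i\}$. Write $\Delta=\tilde\beta-\beta$.

If $|\Delta|\le\tau_i$, then $|\hat\beta-\beta|\le3\min(|\beta|,\tau_i)$. Otherwise $|\hat\beta-\beta|\le3|\Delta|$. So for $d\ge r$,
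$$\mathbb E|\hat\beta-\beta|^r\le3^r\big(\tau_i^{r-p'}|\beta|^{p'}+\tau_i^{r-d}\,\mathbb E|\Delta|^d\big).$$
By (11), $\mathbb E|\Delta|^d\le C\tau_i^d2^{-\zeta id}$. Averaging over $k$ gives
$$\mathbb E|\hat\beta_l-\beta_l|_r^r\le Ca^r\Big(2^{i[(1+2\zeta)(r-p')-p'\alpha]}+2^{i[(1+2\zeta)r-\zeta d]}\Big).$$
Both exponents are negative for a large fixed $d$.

By (4) and Minkowski's inequality, the levels $L,\dots,L'$ contribute $O(a)$ to $(\mathbb E\|\hat g-g\|_r^r)^{1/r}$. The scaling coefficients also contribute $O(a)$. The omitted levels have sup norm $O(2^{-L'\nu})=O(a)$. This completes the proof of Theorem 1. ∎

## 6. Adaptation

### Proof of Theorem 2

Detecting energy at a level is polynomially easier than estimating that level. A pilot round can therefore afford to divide its data among all levels.

Let $A_l=\mathcal A(2^l)$. By (3), $A_l/16\le A_{l+1}\le A_l/2$. Let $K$ be the largest $l\ge0$ with $A_l\ge1$, or $0$ if there is none. Then $D_\alpha<2^{K+1}$.

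If $K$ is below a large constant depending only on $\bar\alpha$ and the basis, output $0$. Otherwise put
$$l_1=\Big\lfloor\frac K{2\bar\alpha+1}\Big\rfloor,\qquad l_2=K-\lceil\sqrt K\rceil,\qquad h=\lceil4\bar\alpha\rceil,\qquad w=\frac1{4hK}.$$

**Splitting the data.** Form one main group of weight $1/2$. For each level $l_1\le l<l_2$, form $2h$ pilot groups of weight $w$. The weights sum to at most $1$. Each group $\Gamma$, of weight $w_\Gamma$, is a federation with its own functions $V^\Gamma$ and $\mathcal A^\Gamma$. We claim that the records can be allocated to disjoint groups, independently of their values, so that
$$V^\Gamma(2^l,A_l)\ge w_\Gamma^2A_l/8\qquad\text{for all }\Gamma\text{ and }l_1\le l\le l_2.\tag{12}$$

A server with $n_j\ge1/w$ gives $\lfloor w_\Gamma n_j\rfloor\ge w_\Gamma n_j/2$ records to $\Gamma$. By (2), this retains at least a fraction $w_\Gamma^2/4$ of its summand $v_j$. Every other server has $v_j\le2^{-l}/w$. Independently assign each of these whole to at most one group, choosing $\Gamma$ with probability $w_\Gamma$.

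The left side of (12) then has mean at least $w_\Gamma^2A_l/4$ and variance at most $2^{-l}A_l/w$. By Chebyshev's inequality and a union bound, (12) fails with probability at most $128\cdot2^{-l_1}w^{-6}<1$. Fix an allocation satisfying it. By (3), and since $A_l\ge2^{\sqrt K}$,
$$\mathcal A^\Gamma(2^l)\ge w_\Gamma^4A_l/64\ge1.$$

**Round 1.** Each pilot group of level $l$ applies Proposition 7 with $h_k=c2^{-l/2}\psi_{lk}$. This gives an unbiased estimate of $\beta_l$ with covariance
$$\preceq Cw^{-4}A_l^{-1}I\preceq\sigma_l^2I,\qquad\sigma_l^2:=2^{l/4}/A_l.$$
Pair the $2h$ estimates, and form $2^{-l}\langle\tilde\beta_l,\tilde\beta_l'\rangle$ for each pair. These are $h$ independent unbiased estimates of the energy $\mathcal E_l=|\beta_l|_2^2=\sum_k\langle g,\psi_{lk}\rangle^2$. Each has variance at most
$$2^{-l}(\sigma_l^4+2\sigma_l^2\mathcal E_l)\le2^{-l/2}\big(A_l^{-2}+2\mathcal E_l/A_l\big).$$

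Flag level $l$ if all $h$ estimates exceed $2/A_l$. Chebyshev's inequality gives
$$\mathbb P(l\text{ flagged})\le3^h2^{-lh/2}\le3^h2^{-2\alpha l}\qquad\text{if }\mathcal E_l\le1/A_l,\tag{13}$$
$$\mathcal E_l\,\mathbb P(l\text{ not flagged})\le9h/A_l\qquad\text{always.}\tag{14}$$
For (14), the case $\mathcal E_l\le4/A_l$ is trivial. Otherwise each estimate is at most $2/A_l$ with probability at most $9/(A_l\mathcal E_l)$.

Let $\hat L$ be one more than the largest flagged level, or $l_1$ if no level is flagged.

**Round 2.** The main group applies Proposition 7 with $h_k=c2^{-\hat L/2}\phi_{\hat Lk}$. Conditionally on round 1, the resulting projection estimator satisfies
$$\mathbb E\big[\|\hat g-g\|_2^2\mid\text{round 1}\big]\le\frac C{A_{\hat L}}+\sum_{l\ge\hat L}\mathcal E_l.\tag{15}$$
Output $\hat f$ as in (6).

**Privacy.** A record belongs to at most one group. A pilot record enters one private message, and, with all other records fixed, the rest of the transcript is a randomized post-processing of that message. A main record does not affect round 1, and its round-2 message is private for each value of $\hat L$.

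**Risk.** The loss is at most $4M^2$ and $D_\alpha<2^{K+1}$. We may therefore assume that $K$ exceeds any given constant depending on $\mathcal B$.

Since $p\ge2$, (5) gives $\mathcal E_l\le C_12^{-2\alpha l}$ with $C_1\ge1$. Let $L$ be the first level with $C_12^{-2\alpha L}A_L\le1$. We have
$$A_{l_1}\ge2^{K-l_1}\ge2^{2\bar\alpha l_1},\qquad A_{l_2}\le16^{\sqrt K+2}.$$
Hence $l_1<L\le l_2$ for large $K$. Minimality of $L$ gives $1/A_L\lesssim2^{-2\alpha L}$. The inequality $A_L\le2^{2\alpha L}$ gives $2^L\ge D_\alpha$.

For $l\ge L$ we have $\mathcal E_l\le1/A_l$. By (13), $\mathbb P(\hat L>L)\lesssim2^{-2\alpha L}$, so this event contributes $O(2^{-2\alpha L})$ to the risk.

No level $l\ge\hat L$ is flagged. By (14) and (15), the event $\{\hat L\le L\}$ contributes at most a constant times
$$\frac1{A_L}+\sum_{l\ge L}\mathcal E_l+\sum_{l_1\le l<L}\frac{9h}{A_l}\lesssim2^{-2\alpha L}\le D_\alpha^{-2\alpha}.\qquad∎$$

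### Proof of Proposition 3

Let $\mu_j$ be the law of message $j$ at some fixed input. At input $z$ the message has a density $r_j(t,z)\in[e^{-1},e]$ with respect to $\mu_j$. Let $P_0$ be the law of a record when $f=0$. The functions $\psi_{lk}(x)y$ are orthonormal in $L_2(P_0)$. By Bessel's inequality, the numbers
$$J_l=\sum_{j,k}\int\langle r_j(t,\cdot),\psi_{lk}y\rangle^2\,\mu_j(dt)$$
have sum at most $e^2N$.

There are $\asymp\log N$ levels $l$ such that $2^{l(2\alpha+2)}=N/\log N$ for some $\alpha\in[\alpha_0,\alpha_1]$. Choose one with $J_l\lesssim N/\log N$, and take the corresponding $\alpha$.

Select $\asymp2^l$ wavelets of this level with disjoint supports. With $\theta=c2^{-l\alpha}$ and $\sigma_k\in\{0,1\}$, put
$$f_\sigma=\theta\sum_k\sigma_k2^{-l/2}\psi_{lk}.$$
For small $c$, these functions lie in the class of Theorem 2.

Changing $\sigma_k$ from $0$ to $1$ changes $dP_{f_\sigma}/dP_0$ by $\theta2^{-l/2}\psi_{lk}y+R_k$. The remainders $R_k$ have disjoint supports and do not depend on $\sigma$. They satisfy $\|R_k\|^2\lesssim\theta^42^{-l}$, because
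$$\mathbb E\big(e^{u\xi-u^2/2}-1-u\xi\big)^2=e^{u^2}-1-u^2.$$

Let $H_k$ be the largest Hellinger distance between transcript laws across such a change. Squared Hellinger distance is subadditive over independent messages, and all message densities are at least $e^{-1}$. Applying Bessel's inequality to the $R_k$, we obtain for large $N$
$$\sum_kH_k^2\lesssim\theta^22^{-l}(J_l+\theta^2N)\lesssim c^22^l.$$
For small $c$, at least half of the $H_k$ are at most $1/2$. Apply (8) on each of their supports, average over $\sigma$ and sum. The risk is $\gtrsim\theta^2\asymp(N/\log N)^{-\alpha/(\alpha+1)}$. ∎
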